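\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\tilde H}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}

\title{Every torsion coefficient occurs in the random cellular spanning trees of $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
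The uniform spanning forest of $\ZZ^d$ has a $k$-dimensional analogue, obtained from cellular trees weighted by the square of their torsion. In 2003 Lyons asked for its homology and for the cohomology of its one-point compactification. We determine both with every finite coefficient group, in all dimensions $2\le k\le d-2$, including the self-dual case $d=2k$. Over $\ZZ$, both groups almost surely have every countable direct sum of finite cyclic groups as a direct summand. The reason is a principle valid in any locally finite acyclic complex: the finite cyclic summands that can occur in the homology of the random tree are exactly those that occur in some finite subcomplex. We also show that in these dimensions all but an exponentially small fraction of the trees of a cubical box, or of any triangulated sphere of bounded degree, have exponentially large torsion. This holds with or without the weights. We do not determine the rational homology.
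\end{abstract}

\maketitle

\section{Introduction}

Our subject is the torsion that appears as a weight in the higher-dimensional matrix-tree theorem. Determinants of Laplacians of a finite cell complex $X$ compute the number
\[
\tau_k(X)=\sum_{k\text{-trees }T}|\HH_{k-1}(T)|^2
\]
rather than the number of trees \cite{Kalai,DKM,Lyons09}. The same weights enter the perfect square theorems for self-dual spheres of Maxwell \cite{Maxwell} and of Martin, Maxwell, Reiner and Wilson \cite{MMRW}. One would like to know what the group $\HH_{k-1}(T)$ is for a typical term of this sum.

For the cubical lattice this is a question of Lyons. Let $\XX^d$ be the tiling of $\RR^d$ by unit cubes. Choose a $k$-tree in a large box with probability proportional to its weight, and let the box exhaust $\XX^d$. The limit is a random $k$-dimensional complex $F$. For $k=1$ it is the uniform spanning forest, which is connected for $d\le4$, has infinitely many components for $d\ge5$ \cite{Pemantle}, and has one end in each component for $d\ge2$ \cite{Pemantle,BLPS}. Lyons \cite[\S12]{Lyons03} asked for the analogues of these theorems:
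\begin{itemize}
\item What is the (co)homology of $F$ in degree $k-1$?
\item What is the (co)homology of its one-point compactification in degree $k$?
\end{itemize}
The case $k=d-1$ reduces to $k=1$ by Alexander duality, which leaves $2\le k\le d-2$. The reduced \v{C}ech cohomology of the compactification is the compactly supported cohomology $H^*_c(F)$.

Write $G^{(\infty)}$ for the direct sum of countably infinitely many copies of $G$. Put
\[
U:=\bigoplus_{q}(\ZZ/q)^{(\infty)},\qquad U_m:=\bigoplus_{q\mid m}(\ZZ/q)^{(\infty)},
\]
where $q>1$ runs over prime powers.

\begin{theorem}[\bf Homology of the random trees of $\ZZ^d$]\label{main}
Let $2\le k\le d-2$, and let $F$ be the random $k$-tree of $\XX^d$. Almost surely $U$ is a direct summand of both $\HH_{k-1}(F)$ and $H^k_c(F)$, and for every $m\ge2$,
\[
\HH_{k-1}(F;\ZZ/m)\;\cong\;H_k(F;\ZZ/m)\;\cong\;H^k_c(F;\ZZ/m)\;\cong\;U_m .
\]
\end{theorem}

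Together with the known cases, this shows that for $1\le k\le d-1$, almost surely
\begin{align*}
\HH_{k-1}(F)=0&\iff k=d-1,\ \text{ or }\ k=1\text{ and }d\le4,\\
H^k_c(F)=0&\iff k=1,\ \text{ or }\ k=d-1\text{ and }d\le4.
\end{align*}
Theorem~\ref{main} falls short of a full answer over $\ZZ$. In particular it says nothing about the torsion-free ranks; see Question~\ref{rank-question}.

Section~\ref{review} recalls trees and determinantal measures. Section~\ref{traps} contains the algebraic idea. From any finite subcomplex with a summand $\ZZ/q$ in its homology we make a \emph{trap}: finitely many required cells and finitely many forbidden cells which force that summand, whatever the rest of the tree does. Section~\ref{probability} bounds below the probability of a trap.

In Section~\ref{infinite} we deduce an exact criterion for a cyclic summand to occur in the random tree of an arbitrary complex (Theorem~\ref{criterion}), and then Theorem~\ref{main}. The cubical complexes that are needed are constructed in an appendix (Section~\ref{appendix}).

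Section~\ref{boxes} treats finite boxes. There each $\ZZ/q$ occurs with density at least a fixed negative power of $q$, for the weighted and for the unweighted measure (Theorem~\ref{box-theorem}). Section~\ref{manifolds} shows that for $q=2$ the lattice plays no role: the corresponding statements hold in every triangulated sphere or acyclic manifold of bounded degree.

Earlier results on the typical torsion concern complexes whose degree tends to infinity. Kalai \cite{Kalai} showed that the trees of a simplex have enormous torsion on average. The growth rate under the weighted measure was found by M\'esz\'aros \cite{Meszaros-growth} for the simplex, and by M\'esz\'aros and Peled \cite{MP} for a class of regular complexes of high degree. For bounded degree, the closest remark that we know is that of Lyons \cite[\S3]{Lyons09}, who noted that projective planes may be encountered in the random $2$-trees of $4$-dimensional complexes. Local configurations were used to produce $2$-torsion in the trees of a simplex by M\'esz\'aros \cite{Meszaros-2}, and our counting of local configurations is in the spirit of Kesten's pattern theorem \cite{Kesten}.

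\section{A review of cellular trees and determinantal measures}\label{review}

Throughout, $X$ is a countable, locally finite, regular CW-complex with oriented cells, $k\ge1$, and $E$ is the set of $k$-cells. Coefficients are integers unless we say otherwise. Let $C_j$ be the group of finite $j$-chains and $C^j_c$ the group of finitely supported $j$-cochains, with boundary $\bd$ and coboundary $\delta=\bd^t$. Let $Z\subseteq C_k$ be the group of $k$-cycles. We identify a set $F\subseteq E$ with the subcomplex $F\cup X^{(k-1)}$.

Call $X$ \emph{$j$-acyclic} if $\HH_i(X)=0$ for $i\le j$. If $X$ is finite and $(k-1)$-acyclic, a \emph{$k$-tree} is a set $T\subseteq E$ indexing a column basis of $\bd_k$ over $\QQ$. We say that $X$ has \emph{degree at most $\Delta$}, where $\Delta\ge2$, if each cell has at most $\Delta$ facets and is a facet of at most $\Delta$ cells. Then each $\bd_j$ with $j\ge1$ has operator norm at most $\Delta$, since its absolute row and column sums are at most $\Delta$.

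Let $H$ be a closed subspace of the real Hilbert space $\ell^2(E)$, with orthogonal projection $P_H$. The \emph{determinantal measure} $\PP^H$ is the law of the random set $F\subseteq E$ with
\[
\PP^H(A\subseteq F)=\det\,(P_H)_{A,A}\qquad\text{for all finite }A\subseteq E .
\]
We use three facts from \cite{Lyons03}.
\begin{itemize}
\item[(D1)] (Negative association.) For disjoint finite sets $A,B\subseteq E$,
\[
\PP^H(A\subseteq F,\ B\cap F=\varnothing)\;\ge\;\PP^H(A\subseteq F)\,\PP^H(B\cap F=\varnothing)\;=\;\det\,(P_H)_{A,A}\,\det\,(\one-P_H)_{B,B}.
\]
\item[(D2)] Every tail event has probability $0$ or $1$.
\item[(D3)] If $E$ is finite and the rows of a matrix $M$ are a basis of $H$, then $|F|=\dim H$, and $\PP^H(F=T)$ is proportional to the square of the maximal minor of $M$ with column set $T$.
\end{itemize}

\begin{definition}
Let $X$ be $(k-1)$-acyclic. A \emph{random $k$-tree} of $X$ is a sample from $\PP^H$, where $H$ is any closed subspace with
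\begin{equation}\label{sandwich}
\delta C^{k-1}_c\subseteq H\subseteq Z^\perp .
\end{equation}
The smallest and largest choices of $H$ give the \emph{wired} and \emph{free} random trees.
\end{definition}

If $X$ is finite there is only one choice of $H$, and each $k$-tree $T$ has probability $|\HH_{k-1}(T)|^2/\tau_k(X)$. For $X=\XX^d$ there is again only one choice, and it gives the limit described in the Introduction \cite[\S\S3--4]{Lyons09}.

If $A$ is the support of a nonzero element of $Z$, then $(P_H)_{A,A}$ is singular by \eqref{sandwich}. So a random $k$-tree almost surely satisfies
\begin{equation}\label{other-degrees}
\HH_j(F)=0\qquad\text{for }j\ne k-1 .
\end{equation}

\section{Traps}\label{traps}

In this section $q>1$ is a power of a prime $p$.

\begin{definition}\label{trap-def}
A \emph{$q$-trap} consists of disjoint finite sets $A,B\subseteq E$, a chain $c\in C_k$ and a cochain $z\in C^k_c$, such that
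\begin{itemize}
\item[(i)] $c$ is supported on $A$, and $\bd c\equiv0\pmod q$;
\item[(ii)] $z$ vanishes on $Z$, and $z(\sigma)\equiv0\pmod q$ for all $\sigma\in E\sm B$;
\item[(iii)] $z(c)=qu$ for an integer $u$ prime to $p$;
\item[(iv)] no nonzero real cycle is supported on $A$, and no nonzero real cochain supported on $B$ vanishes on $Z$.
\end{itemize}
Its \emph{support} is $A\cup B\cup\supp z$. A set $F\subseteq E$ \emph{springs} the trap if $A\subseteq F$ and $B\cap F=\varnothing$.
\end{definition}

Conditions (i)--(iii) force torsion. Condition (iv) will ensure that a tree can spring the trap.

\begin{proposition}\label{trap-summand}
Let $X$ be $(k-1)$-acyclic. Suppose that $F\subseteq E$ springs a finite or countable family of traps with pairwise disjoint supports, the $i$th being a $q_i$-trap. Then $\bigoplus_i\ZZ/q_i$ is a direct summand of $\HH_{k-1}(F)$. If $H^k_c(X)=0$, it is also a direct summand of $H^k_c(F)$.
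\end{proposition}

\begin{proof}
Let $c_i,z_i,u_i$ belong to the $i$th trap. By disjointness, $z_i(c_j)=0$ for $i\ne j$.

By (i), $\gamma_i:=\bd c_i/q_i$ is an integral $(k-1)$-cycle whose class in $\HH_{k-1}(F)$ is killed by $q_i$. These classes define a map $\bigoplus_i\ZZ/q_i\to\HH_{k-1}(F)$. To go back, write a $(k-1)$-cycle as $\gamma=\bd a$ with $a\in C_k$, and set
\[
\lambda_i(\gamma):=z_i(a)\bmod q_i .
\]
By (ii) this does not depend on $a$, and it vanishes if $a$ can be chosen in $F$. Since $a$ is finite, $\lambda_i(\gamma)=0$ for all but finitely many $i$. So the $\lambda_i$ define a map $\HH_{k-1}(F)\to\bigoplus_i\ZZ/q_i$. If $\gamma_j=\bd a$, then $q_ja-c_j\in Z$, and hence $z_i(a)=z_i(c_j)/q_j$. The composite of our two maps is therefore diagonal, with the units $u_i$ as its entries. This proves the first assertion.

The group $H^k_c(F)$ consists of the finitely supported functions $F\to\ZZ$, modulo restrictions of elements of $\delta C^{k-1}_c$. By (ii), $z_i$ is a cocycle, so $z_i\in\delta C^{k-1}_c$ when $H^k_c(X)=0$. Thus the restriction of $z_i/q_i$ to $F$, which is integral by (ii), has a class killed by $q_i$. In the other direction, $y\mapsto y(c_i)\bmod q_i$ is well defined on $H^k_c(F)$ by (i), and for each $y$ it vanishes for all but finitely many $i$. The composite is the same diagonal automorphism.
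\end{proof}

For a finite subcomplex $N$, let $E(N)$ be its set of $k$-cells. Let $E^+(N)\supseteq E(N)$ be the finite set of $k$-cells of $X$ having a facet in $N$. The complex $N$ may contain cycles, and the cells around it may support cocycles, so in general no tree contains the former and avoids the latter. The next proof thins both sets without losing $p$-torsion.

\begin{proposition}\label{make-trap}
Let $N$ be a finite subcomplex of $X$ such that $\ZZ/q$ is a direct summand of $\HH_{k-1}(N)$. Then there is a $q$-trap with $A\subseteq E(N)$ whose support lies in $E^+(N)$.
\end{proposition}

\begin{proof}
Let the cycle $\gamma$ generate the summand, and choose a chain $c_0$ in $N$ with $\bd c_0=q\gamma$. The $(k-1)$-cycles of $N$ form a direct summand of the free abelian group of its $(k-1)$-chains. So the projection $\HH_{k-1}(N)\to\ZZ/q$ is induced by an integral cochain $\varphi$ on $N$, which we extend by zero to $X$. We have $\varphi(\gamma)\equiv1\pmod q$. The cochain $z_0:=\delta\varphi$ is supported on $E^+(N)$, vanishes on $Z$, is divisible by $q$ on $E(N)$, and satisfies $z_0(c_0)=q\varphi(\gamma)$.

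Let $R=\ZZ_{(p)}$ be the ring of fractions with denominator prime to $p$. By Nakayama's lemma, every generating set of a finitely generated free $R$-module contains a basis. We apply this twice.

First, choose $A\subseteq E(N)$ so that $(\bd\sigma)_{\sigma\in A}$ is a basis of the $R$-module generated by $(\bd\sigma)_{\sigma\in E(N)}$. Then $A$ supports no nonzero real cycle, and there is $c_1\in R^A$ with $\bd c_1=q\gamma$.

Second, put $D:=E^+(N)\sm E(N)$, and let $\Lambda\subseteq\ZZ^D$ consist of the cochains supported on $D$ that vanish on $Z$. The quotient $\ZZ^D/\Lambda$ is torsion-free. Choose $B\subseteq D$ so that the unit vectors indexed by $B$ give a basis of $(\ZZ^D/\Lambda)\otimes R$. No nonzero element of $\Lambda$ is supported on $B$. Vanishing on $Z$ is a system of linear equations with integer coefficients, so the same holds for real cochains, and (iv) is proved. Moreover there is $y\in\Lambda\otimes R$ such that $z_1:=z_0-y$ vanishes on $D\sm B$.

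The cochain $z_1$ vanishes on $Z$, is supported on $E(N)\cup B$, and agrees with $z_0$ on $E(N)$. Since $c_1-c_0$ is a cycle,
\[
z_1(c_1)=z_0(c_1)=z_0(c_0)=q\varphi(\gamma).
\]
Multiply $c_1$ and $z_1$ by integers prime to $p$ to clear their denominators. The resulting $c$ and $z$ satisfy (i)--(iii).
\end{proof}

\begin{remark}
The forbidden set $B$ is not needed merely to produce an element of finite order. If $F$ has no $2$-cycles and contains one of the projective planes noticed by Lyons, then the generator of $H_1(\RR P^2)$ cannot bound in $F$. But such a class might be divisible in $H_1(F)$, and then it would be invisible in $H_1(F;\ZZ/m)$ for every $m$. The set $B$ rules this out.
\end{remark}

\section{The probability of springing a trap}\label{probability}

\begin{lemma}\label{positive}
A random $k$-tree springs any given trap with positive probability.
\end{lemma}

\begin{proof}
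If $(P_H)_{A,A}$ were singular, a nonzero vector supported on $A$ would be orthogonal to $H$, and so would be a cycle by \eqref{sandwich}. If $(\one-P_H)_{B,B}$ were singular, a nonzero vector supported on $B$ would lie in $H\subseteq Z^\perp$. Both contradict Definition~\ref{trap-def}(iv). Now apply (D1).
\end{proof}

With one more degree of acyclicity there is an explicit bound, which survives conditioning. For a finite subcomplex $N$, let $\Sigma(N)$ be the set of $(k+1)$-cells having a facet in $E^+(N)$. The \emph{window} $W(N)$ consists of $E^+(N)$ and all facets of cells of $\Sigma(N)$.

\begin{proposition}\label{finite-energy}
Let $X$ be $k$-acyclic, of degree at most $\Delta$. Take a trap as in Proposition~\ref{make-trap}, and put $W=W(N)$.
\begin{itemize}
\item[(a)] A random $k$-tree $F$ springs the trap with probability at least $\Delta^{-2|W|}$.
\item[(b)] If $X$ is finite, this remains true conditionally on $F\sm W$.
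\item[(c)] If $X$ is finite, the conditional bound also holds when $F$ is chosen uniformly among all $k$-trees, without weights.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M$ be the matrix whose rows are the coboundaries of the $(k-1)$-cells of $N$. Let $M'$ be the matrix whose rows are the boundaries of the cells of $\Sigma(N)$. All these rows are supported on $W$, and both matrices have norm at most $\Delta$.

Let $L$ be a closed subspace of $\ell^2(E)$ or of $\ell^2(W)$ that contains the rows of $M$ and is orthogonal to those of $M'$. In the semidefinite order,
\[
M^tM\le\Delta^2P_L,\qquad M'^tM'\le\Delta^2(\one-P_L).
\]
The submatrix $(M^tM)_{A,A}$ is the Gram matrix of the boundaries of the cells of $A$, and $(M'^tM')_{B,B}$ is the Gram matrix of the coboundaries of the cells of $B$. Both are nonsingular by Definition~\ref{trap-def}(iv); for the second we use that every cocycle vanishes on $Z$, because $H_k(X)=0$. Being integral, they have determinant at least $1$. So (D1) gives
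\begin{equation}\label{local-bound}
\PP^L(A\subseteq F,\ B\cap F=\varnothing)\ge\Delta^{-2|A|-2|B|}\ge\Delta^{-2|W|}.
\end{equation}
Taking $L=H$ proves (a).

For (b) and (c), fix a tree $T_0$ and condition on $F\sm W=S$, where $S:=T_0\sm W$. The restriction map $H\to\RR^S$ is onto; let $H_S$ be its kernel. In (D3), use a basis of $H$ extending a basis of $H_S$. The minors with column set containing $S$ are then block triangular, and we see that the conditional law of $F\cap W$ is $\PP^L$, where $L$ is the restriction of $H_S$ to $W$. This space contains the rows of $M$ and is orthogonal to those of $M'$, so \eqref{local-bound} proves (b).

At most $2^{|W|}$ trees agree with $T_0$ outside $W$. To prove (c), it suffices to find one of them that springs the trap. We claim that the columns of $\bd_k$ indexed by $S\cup A$ are independent, and that those indexed by $S\cup(W\sm B)$ span the column space. Any basis between these two sets will then do.

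The cells of $A$ have all their facets in $N$, and those of $S$ have none there. A cycle supported on $S\cup A$ is therefore the sum of a cycle on $S$ and a cycle on $A$, and both vanish.

If the second set did not span, there would be a nonzero real cocycle $h=h_1+h_2$ with $h_1$ supported on $B$ and $h_2$ supported on $E\sm(W\cup S)$. Now $\delta h_1$ is supported on $\Sigma(N)$, while $\delta h_2$ vanishes there. Hence $h_1$ and $h_2$ are both cocycles, and so vanish on $Z$. Then $h_1=0$ by Definition~\ref{trap-def}(iv). Also $h_2=0$, since it lies in the row space of $\bd_k$ and vanishes on the column basis $T_0$. This is a contradiction.
\end{proof}

\section{Torsion in infinite random trees}\label{infinite}

\begin{lemma}\label{infinitely-often}
Given infinitely many traps with pairwise disjoint supports, each sprung with probability at least $\pi>0$, a random $k$-tree almost surely springs infinitely many of them.
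\end{lemma}

\begin{proof}
This is a tail event, and its probability is at least $\pi$ by the reverse Fatou lemma. Apply (D2).
\end{proof}

\begin{theorem}[\bf The random tree has the torsion of every subcomplex]\label{criterion}
Let $F$ be a random $k$-tree of a $(k-1)$-acyclic complex $X$, and let $q>1$ be a prime power. The following are equivalent.
\begin{itemize}
\item[(a)] $\ZZ/q$ is a direct summand of $\HH_{k-1}(N)$ for some finite subcomplex $N$ of $X$.
\item[(b)] With positive probability, $\ZZ/q$ is a direct summand of $\HH_{k-1}(F)$.
\end{itemize}
Suppose also that $X$ is infinite, that its automorphism group has finitely many orbits of cells, and that $F$ is free or wired. Then these conditions are equivalent to
\begin{itemize}
\item[(c)] Almost surely, $(\ZZ/q)^{(\infty)}$ is a direct summand of $\HH_{k-1}(F)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{make-trap}, Lemma~\ref{positive} and Proposition~\ref{trap-summand} show that (a) implies (b). Conversely, let the cycle $\gamma$ generate a summand $\ZZ/q$ of $\HH_{k-1}(F)$, and write $q\gamma=\bd c$ in $F$. If $N\subseteq F$ is a finite subcomplex carrying $c$, then the composite
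\[
\ZZ/q\longrightarrow\HH_{k-1}(N)\longrightarrow\HH_{k-1}(F)\longrightarrow\ZZ/q
\]
is the identity, which gives (a).

Under the additional hypotheses $X$ is connected, locally finite and has an infinite orbit of vertices. So a trap has infinitely many images under automorphisms with pairwise disjoint supports. The free and wired measures are invariant, so these images are sprung with equal probability. Hence (a) implies (c) by Lemma~\ref{infinitely-often} and Proposition~\ref{trap-summand}. Clearly (c) implies (b).
\end{proof}

To apply this to the lattice we need subcomplexes with prescribed torsion. Their size will matter in the next section.

\begin{lemma}\label{gadget}
Let $2\le k\le d-2$. There is an integer $s$ such that for every $q\ge2$, the box
\[
[0,\ell]\times[-s,s]^{d-1},\qquad \ell=\lfloor\log_2q\rfloor+1,
\]
contains a subcomplex $N_q$ of $\XX^d$ for which $\ZZ/q$ is a direct summand of $\HH_{k-1}(N_q)$.
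\end{lemma}

We postpone the construction to the Appendix.

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $\XX^d$ is contractible, and $H^k_c(\XX^d)=0$ because $k<d$. By Lemma~\ref{gadget} and Proposition~\ref{make-trap} it has a $q$-trap for each prime power $q$. Choose infinitely many translates of each, so that all the chosen traps have pairwise disjoint supports. By translation invariance and Lemmas~\ref{positive} and~\ref{infinitely-often}, almost surely $F$ springs infinitely many of them for every $q$. By Proposition~\ref{trap-summand}, $U$ is a direct summand of $G:=\HH_{k-1}(F)$ and of $G':=H^k_c(F)$.

By \eqref{other-degrees}, the universal coefficient theorem and the fact that $F$ is $k$-dimensional, the three groups in the statement are
\[
G/mG,\qquad G[m]:=\{g\in G:mg=0\},\qquad G'/mG'.
\]
Since $U/mU\cong U[m]\cong U_m$, each has the form $U_m\oplus K$, where $K$ is countable and killed by $m$. By Pr\"ufer's theorem, an abelian group of bounded exponent is a direct sum of cyclic groups \cite{Kaplansky}. So $K$ is a countable direct sum of groups $\ZZ/q$ with $q\mid m$, and $U_m\oplus K\cong U_m$.
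\end{proof}

The ordinary cohomology of $F$ with finite coefficients is determined as well, since $H^j(F;\ZZ/m)$ is the $\ZZ/m$-dual of $H_j(F;\ZZ/m)$. On the other hand, a trap only produces classes of finite order. We do not know the answer to the following, in the smallest self-dual case with torsion.

\begin{question}\label{rank-question}
Does $H_1(F;\QQ)$ vanish for the random $2$-tree $F$ of $\XX^4$?
\end{question}

\section{Weighted and unweighted trees in a box}\label{boxes}

Let $X_n$ be the subcomplex $[0,n]^d$ of $\XX^d$. For a $k$-tree $T$ and a prime power $q$, let $\mu_q(T)$ be the number of summands $\ZZ/q$ in the primary decomposition of the finite group $\HH_{k-1}(T)$.

\begin{theorem}[\bf Each cyclic group has polynomial density]\label{box-theorem}
Let $2\le k\le d-2$. Choose a $k$-tree $T$ of $X_n$ either uniformly or with probability proportional to $|\HH_{k-1}(T)|^2$. There is a constant $C\ge1$, depending only on $d$, such that for all large $n$ and all prime powers $1<q\le n$,
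\[
\PP\bigl(\mu_q(T)<q^{-C}n^d\bigr)\le\exp\bigl(-q^{-C}n^d\bigr).
\]
In particular, with probability tending to $1$, every abelian group of order at most $n^{1/C}$ is a direct summand of $\HH_{k-1}(T)$.
\end{theorem}

\begin{proof}
Below, $c_1$ and $C_1$ are positive constants depending only on $d$. The complex $X_n$ is contractible and has degree at most $2d$. The window of $N_q$ lies within $\ell^\infty$-distance $2$ of the box in Lemma~\ref{gadget}, so it has $O(\log q)$ cells. For large $n$ and $q\le n$, we can place $r\ge c_1n^d/\log q$ translates of $N_q$ in $X_n$ with pairwise disjoint windows. Apply Proposition~\ref{make-trap} in $X_n$ to each of them.

By Proposition~\ref{finite-energy}, each of these traps is sprung with probability at least $\pi:=q^{-C_1}$, conditionally on which of the others are sprung. The number sprung thus dominates a binomial variable with parameters $r$ and $\pi$. By Chernoff's bound it is less than $r\pi/2$ with probability at most $e^{-r\pi/8}$. By Proposition~\ref{trap-summand} it is at most $\mu_q(T)$. Since $q\ge2$, we can choose $C$ so that $r\pi/8\ge q^{-C}n^d$.

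For the last assertion, a union bound shows that with probability tending to $1$ we have $\mu_q(T)\ge n^{d-1}$ for all $q\le n^{1/C}$.
\end{proof}

\begin{corollary}\label{three-counts}
Let $2\le k\le d-2$. Let $t_n$ be the number of $k$-trees of $X_n$, and $t_n^0$ the number with $\HH_{k-1}(T)=0$. There is $c>0$ such that for large $n$,
\[
t_n^0\le e^{-cn^d}\,t_n\qquad\text{and}\qquad t_n\le e^{-cn^d}\,\tau_k(X_n).
\]
\end{corollary}

\begin{proof}
Use the uniform measure and $q=2$. The first inequality is immediate. For the second, $\tau_k(X_n)/t_n$ is the mean of $|\HH_{k-1}(T)|^2\ge4^{\mu_2(T)}$.
\end{proof}

In particular, only an exponentially small fraction of the trees are collapsible, or even contractible. So no analogue of Wilson's algorithm that builds its output by elementary expansions can sample either measure.

\begin{remark}
Only the value of $C$ in Theorem~\ref{box-theorem} can be improved; a power of $q$ must be lost. The order of $\HH_{k-1}(T)$ divides each maximal minor of the columns of $\bd_k$ indexed by $T$. Hadamard's inequality therefore gives $\sum_q\mu_q(T)\log q=O(n^d)$. Consequently, for every tree, the average of $\mu_p(T)$ over the primes $x<p\le2x$ is $O(n^d/x)$.
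\end{remark}

\section{Triangulated manifolds}\label{manifolds}

For $q=2$, no room beyond the star of a single face is needed. The starting point is the six-vertex projective plane, which is Kalai's example of a self-dual tree with torsion \cite{Kalai}. Manifolds here have no boundary.

\begin{lemma}\label{star}
Let $X$ be a triangulated $d$-manifold and $2\le k\le d-2$. The closed star of each $(d-3)$-face $\eta$ contains a subcomplex $N$ with $\HH_{k-1}(N)\cong\ZZ/2$.
\end{lemma}

\begin{proof}
The link $S$ of $\eta$ is a homology $2$-manifold with the homology of a sphere, so it is a $2$-sphere. Choose a vertex $w$ of $S$ and three edges of $S$ at $w$. Together with the link of $w$ in $S$, they form a subdivided complete graph on four vertices, which cuts $S$ into four discs. So if $\theta$ is a $3$-simplex, there is a homeomorphism $\bd\theta\to S$ taking each face onto a subcomplex (compare \cite[\S11.1]{Grunbaum}). Its join with the identity of $\eta$ takes subcomplexes of $\eta*\bd\theta$ to subcomplexes of the star $\eta*S$. It thus suffices to find $N$ in $\eta*\bd\theta$, whose faces are the subsets of $\eta\cup\theta$ not containing $\theta$.

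Place a six-vertex projective plane on the four vertices of $\theta$ and two vertices of $\eta$, one of which we call $v$. Given a complex $K$ with vertex $v$, and an unused vertex $v'$ of $\eta$, form the one-point suspension
\[
K':=\bigl(\{v,v'\}*\operatorname{link}_K v\bigr)\cup\bigl(\bd\{v,v'\}*(K\sm v)\bigr).
\]
Subdividing the edge $\{v,v'\}$ turns $K'$ into the suspension of $K$. No face of $K'$ contains $\theta$ if no face of $K$ does. Since $\eta$ has $d-2\ge k$ vertices, we can perform this operation $k-2$ times. The result has $\HH_{k-1}\cong H_1(\RR P^2)\cong\ZZ/2$.
\end{proof}

\begin{theorem}[\bf Torsion in triangulated manifolds]\label{manifold-theorem}
Let $X$ be a triangulated $d$-manifold of degree at most $\Delta$, and let $2\le k\le d-2$.
\begin{itemize}
\item[(a)] If $X$ is infinite and acyclic and $F$ is a random $k$-tree, then almost surely $(\ZZ/2)^{(\infty)}$ is a direct summand of both $\HH_{k-1}(F)$ and $H^k_c(F)$.
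\item[(b)] If $X$ is a sphere with $f$ facets, then for both the weighted and the uniform measure on $k$-trees,
\[
\PP\bigl(\mu_2(T)<cf\bigr)\le e^{-cf},
\]
where $c>0$ depends only on $d$ and $\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
The windows of the complexes in Lemma~\ref{star} have size bounded in terms of $d$ and $\Delta$, and each meets a bounded number of the others. Choosing greedily, we find infinitely many with disjoint windows in case (a), and at least $c_1f$ in case (b), where $c_1=c_1(d,\Delta)>0$. In both cases $X$ is $k$-acyclic, so Proposition~\ref{finite-energy} gives a uniform lower bound for the corresponding traps.

In case (a), Poincar\'e duality gives $H^k_c(X)\cong H_{d-k}(X)=0$, and we conclude by Lemma~\ref{infinitely-often} and Proposition~\ref{trap-summand}. In case (b), we use the binomial comparison from the proof of Theorem~\ref{box-theorem}.
\end{proof}

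\begin{corollary}
Let $X$ be any triangulated $d$-sphere and $1\le k\le d-1$. Then $\tau_k(X)$ equals the number of $k$-trees if and only if $k=1$ or $k=d-1$.
\end{corollary}

\begin{proof}
For a subcomplex of the $d$-sphere, $\HH_0$ is torsion-free, and so is $\HH_{d-2}$ by Alexander duality. For the other values of $k$, Theorem~\ref{manifold-theorem}(b) provides a tree with torsion.
\end{proof}

\section{Appendix: thin cubical complexes with prescribed torsion}\label{appendix}

It remains to prove Lemma~\ref{gadget}: for $2\le k\le d-2$, a box of length $\ell=\lfloor\log_2q\rfloor+1$ and bounded width contains a cubical complex with a summand $\ZZ/q$ in $\HH_{k-1}$. Building torsion from the binary expansion of $q$ is a known device for abstract simplicial complexes; see Newman \cite{Newman}. Here it has to be carried out inside a thin box in $\RR^4$.

\subsection{Two handlebodies}
Let $V$ be the product of $[0,1]$ with the rectangle $[0,9]\times[0,3]$ from which the four open squares $(2j-1,2j)\times(1,2)$, $1\le j\le4$, have been removed. Obtain $V_0$ from $V$ by filling the third and fourth holes, and $V_1$ by filling the first and second. Then $H_1(V_0)\cong H_1(V_1)\cong\ZZ^2$, and we fix a basis of each. The inclusions give an isomorphism
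\begin{equation}\label{four-holes}
H_1(V)\cong H_1(V_0)\oplus H_1(V_1).
\end{equation}

The interior of $V$ is a connected open subset of $\RR^3$. By general position, any finite list of classes in $H_1(V)$ is represented by disjoint simple closed polygons in it. For large $r$ these can be replaced, inside disjoint tubular neighborhoods, by homotopic simple closed paths in the grid $\frac1r\ZZ^3$. The lists used below come from a finite collection that does not depend on $q$. Fix an $r$ that works for all of them, and rescale $\RR^3$ by the factor $r$.

\subsection{The case $k=2$, $d=4$}
Write $q=\sum_{i=0}^{\ell-1}\varepsilon_i2^{\ell-1-i}$ with $\varepsilon_i\in\{0,1\}$. For $0\le i\le\ell$, let $V_i$ be $V_0$ or $V_1$ according to the parity of $i$, and call the chosen basis of $H_1(V_i)$ by the names $x_i,y_i$. By \eqref{four-holes}, the map
\[
H_1(V)\to H_1(V_i)\oplus H_1(V_{i+1}),\qquad g\mapsto(-g,g),
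\]
is an isomorphism. For $0\le i<\ell$, let $G_i\subseteq V$ be a disjoint union of simple closed lattice paths whose classes map to
\[
x_{i+1}-x_i\qquad\text{and}\qquad y_{i+1}-2y_i-\varepsilon_ix_i,
\]
with one more path mapping to $y_0$ if $i=0$, and one more mapping to $y_\ell$ if $i=\ell-1$. Define the subcomplex
\[
N:=\bigcup_{i=0}^{\ell}\bigl(\{i\}\times V_i\bigr)\ \cup\ \bigcup_{i=0}^{\ell-1}\bigl([i,i+1]\times G_i\bigr)
\]
of $\XX^4$. The Mayer--Vietoris sequence gives an exact sequence
\[
\bigoplus_iH_1(G_i)\longrightarrow\bigoplus_iH_1(V_i)\longrightarrow H_1(N)\longrightarrow\bigoplus_iH_0(G_i).
\]
The last group is free, so the cokernel of the first map is a direct summand of $H_1(N)$. In this cokernel all the $x_i$ equal one element $x$. The relations $y_0=0$ and $y_{i+1}=2y_i+\varepsilon_ix$ eliminate the $y_i$ and give $y_\ell=qx$. The only remaining relation is $y_\ell=0$, so the cokernel is $\ZZ/q$.

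\subsection{Proof of Lemma~\ref{gadget}}
Translate $N$ so that its last coordinate is at least $1$, and put
\[
N_q:=\bigl\{(u,v)\in\RR^3\times\RR^{k-1}:\ (u,\|v\|_\infty)\in N\bigr\}.
\]
For an integer $a\ge1$, the sets $\{\|v\|_\infty=a\}$ and $\{a\le\|v\|_\infty\le a+1\}$ are cubical subcomplexes. So $N_q$ is a subcomplex of $\XX^{k+2}\subseteq\XX^d$. Its first coordinate lies in $[0,\ell]$, and the others are bounded independently of $q$. It is homeomorphic to $N\times\mathbb S^{k-2}$. By the K\"unneth formula, $H_1(N)$ is a direct summand of $\HH_{k-1}(N_q)$, and hence so is $\ZZ/q$. \qed

\end{document}
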